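# Conductance and Cross Section Bounds on the Localization of Heavy Particles in Metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher and Moustakas showed that a heavy particle hopping weakly between two sites, in a metal of noninteracting electrons, cannot be localized by four or fewer scattering channels. They left the infinite lattice open. In this paper bounds are derived for any hopping strength and any local interactions, assuming that the low energy fixed point is conformally invariant. The leading hopping process allowed by symmetry is shown to have scaling dimension at most $g/4$, where $g$ is the dimensionless conductance between even and odd channels. With $N$ channels per site, $g\le N$, so the four channel rule holds at strong coupling and at non-Fermi-liquid fixed points. On an infinite lattice with an inversion center, a localized particle must have a total cross section of at least $8\pi/k_F^2$, twice the $s$-wave unitarity limit, however many channels it scatters. Both constants are optimal. A related bound on X-ray edge exponents is also obtained.

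PACS numbers: 72.15.Rn, 72.15.Qm, 71.27.+a

## I. INTRODUCTION

Whether conduction electrons can trap a tunneling particle at zero temperature is an old question. The electronic ground states for two positions of the particle are orthogonal [1]. As a result the hopping term acquires a scaling dimension $\alpha$, and weak hopping scales to zero when $\alpha>1$ [2]. It was once argued that $s$-wave scattering is enough for this if the particle has charge two or more [3,4].

Fisher and Moustakas [5] showed that it is not. The particle can hop together with electrons, and the best such process has

$$\alpha=\sum_{\gamma=1}^{N}\min_{n\in\mathbb Z}(Q_\gamma-n)^2\le N/4 .\tag{1}$$

Here $Q_\gamma$ is the screening charge moved in channel $\gamma$, and the number of channels $N$ includes spin. Hopping can therefore be irrelevant only if $N>4$.

Equation (1) describes infinitesimal hopping between two sites in a noninteracting Fermi sea. It does not exclude a localized phase at strong coupling, or one produced by local interactions. This is a real concern, since the two and three site problems have non-Fermi-liquid fixed points [6], which phase shifts do not describe. For an infinite lattice, Ref. [5] left the question open, because infinitely many channels take part and the weak hopping limit need not commute with the limit of many sites.

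In this paper we suppose that a localized state exists, at any coupling, and bound the dimension of the hopping operator at its own fixed point. For two equivalent sites we find

$$\alpha\le g/4\le N/4 ,\tag{2}$$

where $ge^2/h$ is the conductance between electrons that are even and odd under interchange of the sites. For hops through a lattice vector $\mathbf R$ on an infinite lattice we find

$$\inf_{\mathbf R}\alpha(\mathbf R)\le \frac{k_F^2\,\bar\sigma}{8\pi},\tag{3}$$

where $\bar\sigma$ is the total cross section of the localized particle at the Fermi energy. Localization thus requires $g\ge4$ in the first case and $\bar\sigma\ge 8\pi/k_F^2$ in the second. We work in the standard conformal description of impurity fixed points [7,8]. The hypotheses are stated in Secs. II A and III D.

The closest recent work concerns symmetry breaking on conformal defects. Lanzetta, Liu and Metlitski [9] bound the dimension of the domain wall operator numerically, but obtain no bound in $1+1$ dimensions, the case needed here. Furuta, Harada, Kusuki and Tang [10] give analytic bounds that take two boundary entropies and a further exponent as input. Furuta, Kusuki, Onagi and Tang [11] consider the operator that rotates a boundary condition through an angle. They show that the conductance fixes its dimension to second order in the angle, and note that at finite angle the dimension depends on further data. Our main step is to show that the second order expression is an upper bound at *every* angle.

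### A. Outline

The rest of this Introduction gives the argument in physical terms. Section II defines the problem and the currents we use. Section III derives a general inequality and then Eqs. (2) and (3). Section IV compares the bounds with exact results, shows that they are optimal and discusses their limits. Appendix A treats time reversal, and Appendix B relates the conductance to the scattering matrix.

### B. Physical Picture

Interchanging the two sites reverses the sign of every odd electron wave function. Moving the particle is therefore equivalent to shifting the phase of the odd channels by $\pi$ relative to the even ones. A voltage pulse between the two sets of channels produces such a shift.

Confine the radial motion to a length $L$, put a copy of the impurity at each end, and set $\hbar=v_F=e=1$. When the two copies occupy different sites, the ground state energy is higher by $\pi\alpha/L$ [8]. We can reach that sector by applying a voltage $V=\pi/2L$ near each end for a time $L$, just too short for the ends to influence each other. Each end then acts as an ohmic resistor, and the total work is

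$$W=2L\,\frac{gV^2}{2\pi}=\frac{\pi g}{4L}.$$

The final energy cannot lie below the ground state energy of the new sector, so $\alpha\le g/4$. When the sites are far apart, a scattered electron is equally likely to leave in an even or an odd wave. Then $g$ measures the total cross section, which gives Eq. (3).

Two points need proof. Ohm's law must be *exact*, because $V$ is comparable to the level spacing. The state produced must also have the symmetry of an allowed term in the Hamiltonian. The second point matters, since a combination of interchange and time reversal symmetry can forbid a relevant hopping operator [12].

Twisted trial states and flux insertion are old ideas [13]. The instantaneous Lieb-Schultz-Mattis twist would suffice for $\alpha\le N/4$, but its energy grows with the number of channels. The slow pulse replaces that number by a conductance, which stays finite on a lattice.

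## II. MODEL

### A. Definitions

The host is a Fermi liquid. We expand its quasiparticles in $M$ channels, including spin, with incoming fields $\psi_{-j}(t+x)$ and outgoing fields $\psi_{+j}(t-x)$ on the half line $x>0$:

$$H=\sum_{j=1}^M\int_0^\infty dx\left(\psi_{-j}^\dagger\, i\partial_x\psi_{-j}-\psi_{+j}^\dagger\, i\partial_x\psi_{+j}\right)+H_{\rm imp}.\tag{4}$$

The term $H_{\rm imp}$ acts near $x=0$ and conserves electron number. It may contain hopping of any strength, assisted hopping, internal states of the particle and interactions among the electrons in these channels.

For two equivalent sites, $H$ commutes with an interchange $\mathcal P$, with $\mathcal P^2=1$. On the channels $\mathcal P$ acts as a matrix $P$, which has $n_e$ eigenvalues $+1$ and $n_o$ eigenvalues $-1$. If the particle couples to $N$ channels at each site, we may take $M\le2N$. Other symmetries, such as spin rotation and time reversal, are allowed and are taken to commute with $\mathcal P$.

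Our basic hypothesis is the usual one [7]:

*At low energies the impurity is described by a unitary, conformally invariant boundary condition with a discrete spectrum of scaling dimensions.*

We do not assume that this boundary condition is linear in the electron fields, or that it is one of the known ones.

The particle is localized if $\mathcal P$ is spontaneously broken. The fixed point then consists of two boundary conditions, $B$ and its image $PB$. Any remaining degeneracy, such as a free spin, is included in $B$, so that $B$ respects the other symmetries.

A hop is an operator $O$ that changes $B$ into $PB$. We define $\alpha$ as the smallest dimension of a hop for which $O+O^\dagger$ respects all the symmetries. Its renormalization group eigenvalue is $1-\alpha$. A localized phase, meaning localization without fine tuning, requires $\alpha\ge1$.

We use the following standard result [8]. Operators that change $B$ into $B'$ correspond to states on an interval of length $L$ with $B$ at one end and $B'$ at the other. Their dimensions $\alpha_n$ are given by

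$$E_n(B,B')-E_0(B,B)=\pi\alpha_n/L .\tag{5}$$

The identity operator corresponds to a ground state $|0\rangle$ of the $BB$ interval that is invariant under all symmetries of $B$.

### B. Currents

For a Hermitian $M\times M$ matrix $A$, let $J^A_\pm=\,:\!\psi_\pm^\dagger A\psi_\pm\!:$. Conformal invariance gives

$$\langle J^{A'}_\pm(u)J^A_\pm(v)\rangle={\rm Tr}(A'A)\,D(u-v),\qquad \langle J^{A'}_+(u)J^A_-(v)\rangle=C(A',A)\,D(u-v),\tag{6}$$

with $D(u)=-1/[4\pi^2(u-i0)^2]$. On the $BB$ interval the coefficients are the same, and $u-i0$ is replaced by $(2L/\pi)\sin[\pi(u-i0)/2L]$.

The real bilinear form $C$ depends on $B$. By the Schwarz inequality,

$$|C(A',A)|\le\|A'\|\,\|A\|,\qquad \|A\|^2\equiv{\rm Tr}A^\dagger A .\tag{7}$$

We define

$$G(A)={\rm Tr}A^2-C(A,A).\tag{8}$$

If $A$ projects on a set of channels, $G(A)$ is the Kubo conductance between that set and the rest, in units of $e^2/h$ [14]. Charge conservation means $J_+^{1}(u)=J_-^{1}(u)$. Together with Eq. (7), this gives

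$$0\le G(A)\le2\,{\rm Tr}A^2,\qquad G(A+c)=G(A)\tag{9}$$

for any real constant $c$. The even-odd conductance is

$$g=G\big(\tfrac12(1-P)\big)=\tfrac14G(P).\tag{10}$$

Finally, the one-electron scattering matrix at the Fermi energy is defined by

$$\langle\psi_{+i}(u)\psi_{-j}^\dagger(v)\rangle=\frac{S_{ij}}{2\pi i\,(u-v-i0)}.\tag{11}$$

It obeys $S^\dagger S\le1$. At a non-Fermi-liquid fixed point it is not unitary, because an electron at the Fermi energy can scatter inelastically [7,15].

## III. COMPUTATIONS

In the first two subsections we fix $A$ and write $J_\pm=J_\pm^A$, $\kappa={\rm Tr}A^2$ and $C=C(A,A)$. They establish the following statement.

*Among the operators that change $B$ into $e^{2\pi iA}B$, there is one that is invariant under all unitary symmetries of $B$ commuting with $A$, and whose dimension obeys*

$$\alpha_A\le G(A).\tag{12}$$

### A. Linearity of the Reflected Current

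We first show that correlation functions of one $J_+$ and any number of $J_-$ obey Wick's theorem, whatever $B$ is. The mechanism is the one that Meineri, Penedones and Rousset used to show that reflection coefficients are independent of the incoming state [16].

In imaginary time, $J_-$ is analytic in $\zeta=\tau+ix$ in the upper half plane, and $J_+$ is analytic in $w=\tau-ix$ in the lower half plane. Consider

$$F_n=\langle\,:\!J_-(\zeta_1)\cdots J_-(\zeta_n)\!:\,J_+(w)\rangle ,$$

where the colons subtract all contractions among the $J_-$. The only singularity in the product $J_-J_-$ is a c-number double pole, so $F_n$ is analytic in all the $\zeta_i$. The subtraction is covariant under Möbius maps.

Map the half plane to the unit disk by $z=(\zeta-\bar w)/(\zeta-w)$, which sends $w$ to infinity. Rotations of the disk preserve $B$. Each current has dimension one, and one of them is at infinity, so

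$$F_n(e^{i\theta}z_1,\dots,e^{i\theta}z_n)=e^{i(1-n)\theta}F_n(z_1,\dots,z_n).$$

This gives $F_0=0$. A Taylor series has no terms of negative degree, so also $F_n=0$ for $n\ge2$. Only the single contraction $F_1$ survives, which is Wick's theorem. Conformal mapping and analytic continuation carry the result to the $BB$ interval in real time, for any operator ordering. The same argument applies with $J_+$ and $J_-$ exchanged.

For $|u-v|<L$ two currents of the same chirality can be placed on one time slice, where

$$[J_\pm(u),J_\pm(v)]=\frac{i\kappa}{2\pi}\,\delta'(u-v).$$

Let $U_\pm=\exp\left(i\int f_\pm J_\pm\right)$, with $u$ and the support of $f_\pm$ inside a range shorter than $L$. Then

$$U_\pm^\dagger J_\pm(u)U_\pm=J_\pm(u)-\frac{\kappa}{2\pi}f_\pm'(u).\tag{13}$$

Now expand $U_-^\dagger J_+U_-$ in nested commutators. By Wick's theorem only the first has an expectation value, so

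$$\langle0|U_-^\dagger J_+(u)U_-|0\rangle=-\frac{C}{2\pi}f_-'(u)\tag{14}$$

to all orders in $f_-$.

### B. Flux Insertion

On the $BB$ interval, couple a vector potential $a(x,t)$ to the charge $A$:

$$H(t)=H_{BB}-\int_0^L a\,(J_+-J_-)\,dx+\frac{\kappa}{2\pi}\int_0^L a^2\,dx .\tag{15}$$

We choose

$$a(x,t)=\phi(t)\,[b(x)+b(L-x)].\tag{16}$$

Here $b\ge0$ is smooth, has unit integral and is supported in $0<x<d$. The smooth function $\phi$ rises from $0$ at $t=0$ to $\pi$ at $t=t_0$, with $t_0<L-2d$. The system starts in $|0\rangle$.

*The final Hamiltonian.* The part of the energy density that involves these currents is

$$\frac{\pi}{\kappa}\left[\Big(J_+-\frac{\kappa a}{2\pi}\Big)^2+\Big(J_-+\frac{\kappa a}{2\pi}\Big)^2\right].$$

By Eq. (13), the gauge transformation $\exp[i\int\lambda\,(J_++J_-)\,dx]$ with $\lambda'=a$ removes $a$ and leaves no additive constant. Near each end $\lambda$ is constant, so there the transformation only rotates the boundary condition. At $t_0$ the two constants differ by $2\pi$. Thus $H(t_0)$ is unitarily equivalent to the Hamiltonian with ends $B$ and $e^{\pm2\pi iA}B$. The sign is immaterial, since $G(-A)=G(A)$.

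*The evolution.* The two pulses are spacelike separated, so each can be treated alone. Consider the left one, in the interaction picture.

If $0<v-u<2L$, then $J_-(v)$ and $J_+(u)$ can be placed at the same interior point of space-time, and so they commute. In particular, $J_-(t+x)$ commutes with every $J_+(t'-x')$ in the pulse that has $t'\le t$. All factors of $J_+$ in the time-ordered exponential can therefore be moved to the left. Currents of the same chirality have c-number commutators. Up to a phase, the evolution operator at time $t$ is thus $U_+U_-$, with

$$f_+(u)=\int_0^t dt'\,a(t'-u,t'),\qquad f_-(v)=-\int_0^t dt'\,a(v-t',t').$$

Since $J_-(t+x)$ commutes with $U_+$, Eqs. (13) and (14) give the currents at $(x,t)$:

$$\langle J_+\rangle=-\frac{\kappa f_+'(t-x)+Cf_-'(t-x)}{2\pi},\qquad \langle J_-\rangle=-\frac{\kappa f_-'(t+x)}{2\pi}.$$

The derivatives are

$$\begin{aligned}
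f_+'(t-x)&=-a(x,t)+\int_0^x dy\,\dot a(y,t-x+y),\\
f_-'(t+x)&=a(x,t)-\int_x^d dy\,\dot a(y,t+x-y),\\
f_-'(t-x)&=-\int_0^d dy\,\dot a(y,t-x-y).
\end{aligned}$$

*The work.* The power supplied at the left end is

$$\begin{aligned}
\langle\partial_tH\rangle&=\int_0^d dx\,\dot a\left[\frac{\kappa a}{\pi}-\langle J_+-J_-\rangle\right]\\
&=\frac1{2\pi}\int_0^d\!\!\int_0^d dx\,dy\;\dot a(x,t)\left[\kappa\,\dot a(y,t-|x-y|)-C\,\dot a(y,t-x-y)\right].
\end{aligned}\tag{17}$$

This expression is exact. As $d\to0$ it tends to $G(A)\dot\phi^2/2\pi$. The limit is taken within the scale invariant theory, and the final spectrum does not depend on $d$.

At the right end $J_+$ and $J_-$ exchange roles. The correlator (6) has period $2L$, so the coefficient is again $C$. The total work therefore tends to

$$W=\frac{G(A)}{\pi}\int_0^{t_0}\dot\phi^2\,dt .\tag{18}$$

Letting $t_0\to L$ and $\dot\phi\to\pi/L$ brings $W$ arbitrarily close to $\pi G(A)/L$.

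Any unitary symmetry of $B$ that commutes with $A$ also commutes with $H(t)$, so the final state is invariant under it. The mean energy of this state is $E_0(B,B)+W$, and the lowest invariant level of $H(t_0)$ cannot be higher. With Eq. (5), this proves Eq. (12).

### C. Two Sites

Take $A=P/4$, so that $e^{2\pi iA}=iP$. Because $B$ conserves charge, the overall phase has no effect and $e^{2\pi iA}B=PB$. Equation (12) then provides a hop of dimension at most $G(P)/16=g/4$.

This hop conserves electron number, and it is a spin singlet if spin is conserved. Appendix A shows that $O+O^\dagger$ can also be chosen to respect both $\mathcal P$ and time reversal. Hence $\alpha\le g/4$.

To bound $g$, apply Eq. (9) to the traceless part of $\frac12(1-P)$, whose squared norm is $n_en_o/M$. The result is

$$\alpha\le\frac g4\le\frac{n_en_o}{2(n_e+n_o)}\le\frac M8\le\frac N4 .\tag{19}$$

This proves Eq. (2). With $s$-wave coupling, $N=2$, and every localized fixed point has an allowed hop with $\alpha\le1/2$. For $N=4$ there is a relevant hop unless $g$ takes its largest possible value, and even then hopping cannot be irrelevant.

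Equation (19) also covers cases with many channels. A localized phase is excluded whenever $g<4$. This always holds if the only odd channels are the two spin states of one orbital, whatever the number of even channels.

### D. The Infinite Lattice

Suppose now that the particle is localized on an infinite lattice. Together with all its virtual excursions, it forms a static impurity with some boundary condition $B$. We make two further assumptions:

1. The crystal has a center of inversion, which we take as the origin.
2. Only finitely many channels are scattered *inelastically* at the Fermi energy. That is, $1-S^\dagger S$ has finite rank.

The second assumption is automatic for a local Fermi liquid and holds at the multichannel Kondo fixed points. Elastic scattering may occur in all channels. We label channels by functions on the Fermi surface, so that $S=1$ without the particle.

For each lattice vector $\mathbf R$, the inversion $\mathbf r\to\mathbf R-\mathbf r$ is a symmetry. Let $P_{\mathbf R}$ be its action on the channels. For large $R$ it maps $B$ to a distinct, degenerate state $P_{\mathbf R}B$. Section III C applies to this pair and gives $\alpha(\mathbf R)\le G(P_{\mathbf R})/16$.

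A space group element that maps the pair to itself fixes its midpoint, and so commutes with the inversion. The term $O+O^\dagger$ is invariant under all such elements. The sum of its distinct images is therefore a nonzero perturbation with the full symmetry of the crystal.

Appendix B shows that, if ${\rm Re\,Tr}(1-S)$ is finite, then

$$G(P_{\mathbf R})\to2\,{\rm Re\,Tr}(1-S)\tag{20}$$

along a sequence of lattice vectors with $R\to\infty$.

The optical theorem relates this trace to the total cross section, elastic plus inelastic [15]. In terms of the forward $T$ matrix it reads $v_{\mathbf k}\sigma_{\mathbf ks}=-2\,{\rm Im}\,T_{\mathbf ks,\mathbf ks}$, so

$${\rm Re\,Tr}(1-S)=\pi\sum_s\int\frac{d^3k}{(2\pi)^3}\,\delta(\varepsilon_{\mathbf k})\,v_{\mathbf k}\sigma_{\mathbf ks}=\frac{\mathcal S_F\,\bar\sigma}{4\pi^2}.\tag{21}$$

Here $\mathcal S_F$ is the area of the Fermi surface, and $\bar\sigma$ is averaged over that area and over spin. Combining these results,

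$$\inf_{\mathbf R}\alpha(\mathbf R)\le\frac18{\rm Re\,Tr}(1-S)=\frac{\mathcal S_F\,\bar\sigma}{32\pi^2}.\tag{22}$$

If $\bar\sigma$ is infinite the inequality is trivial. For a spherical Fermi surface, Eq. (22) is Eq. (3). Thus a localized state with $\bar\sigma<8\pi/k_F^2$ has a relevant, symmetry-allowed hop of finite range.

## IV. DISCUSSION AND CONCLUSIONS

We first compare the bounds with exact results. For noninteracting electrons the lowest exponent is $\frac12\sum_j(\theta_j/2\pi)^2$, where the $\theta_j$ are the eigenphases of $S^{-1}PSP$ [3], taken in $[-\pi,\pi]$ [5]. This matrix is a product of two reflections. Its nonzero eigenphases are $\pm2\varphi_\gamma$, where $0\le\varphi_\gamma\le\pi/2$ and the $\sin^2\varphi_\gamma$ are the even-odd transmission probabilities. Therefore

$$\alpha=\sum_\gamma(\varphi_\gamma/\pi)^2,\qquad g=\sum_\gamma\sin^2\varphi_\gamma .\tag{23}$$

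The first formula is Eq. (1). In this case our bound reduces to the elementary inequality $\varphi\le(\pi/2)\sin\varphi$. The new content of Eq. (2) is that it remains true when no such angles exist.

For an interacting example, let the particle carry a spin $1/2$ with a $k$-channel Kondo coupling, and let the sites be far apart. The known results [7,8] are

$$\alpha=\frac{3}{2(k+2)},\qquad S=\frac{\cos[2\pi/(k+2)]}{\cos[\pi/(k+2)]},$$

where $S$ acts in $2k$ channels. For $k=1,2,3$ the exponents are $1/2$, $3/8$ and $3/10$. Equation (22) gives the bound $k(1-S)/4$, which equals $1/2$, $1/2$ and approximately $0.46$.

Neither threshold can be raised. Take a static potential with phase shift $\pi/2$ in two orbital channels and a small phase shift $\delta$ in a third. At large separation Eqs. (21) and (23) give

$$\alpha\to1+\frac{2\delta^2}{\pi^2},\qquad \frac g4\to\frac{k_F^2\bar\sigma}{8\pi}=1+\frac12\sin^2\delta .$$

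If the sites are spaced widely enough, every hop is irrelevant. Yet $g$ is as close to $4$, and $\bar\sigma$ as close to $8\pi/k_F^2$, as we please.

Reference [5] raised two difficulties with the infinite lattice. One was that some electronic excitations are slower than a moving particle. This does not arise here, because we test a state in which the particle is supposed to be at rest. The other was the infinite number of channels, which enters Eq. (22) only through the cross section. If the localized particle scatters $N$ channels, then ${\rm Re\,Tr}(1-S)\le2N$, and we recover the rule $N>4$ that was proposed there for the lattice.

The cross section must be that of the *dressed* particle. No rule based on the bare number of channels per site can hold for all lattices and hopping strengths. To see this, give the particle an $s$-wave potential $V$ and group the sites into widely separated large triangles. In the limit of infinite hopping within each triangle, the particle occupies the symmetric orbital and acts as three static scatterers of strength $V/3$. If each has phase shift $\pi/2$, all hops between triangles have $\alpha$ close to $3/2$.

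The method also bounds X-ray edge exponents. Let $B_a$ and $B_b$ be any two boundary conditions, and let $x_{ab}$ be the smallest dimension, in any charge or spin sector, of an operator joining them. Take two independent copies of the metal with boundary condition $B_a\otimes B_b$, and let $P$ exchange the copies. The lowest operator that changes this into $B_b\otimes B_a$ has dimension $2x_{ab}$. The current $J^P$ contains one fermion from each copy, so its correlator factorizes and $C(P,P)=2\,{\rm Re\,Tr}\,S_a^\dagger S_b$. Equation (12) with $A=P/4$ then gives

$$x_{ab}\le\frac1{16}{\rm Re\,Tr}\left(1-S_a^\dagger S_b\right).\tag{24}$$

One-electron data thus limit the orthogonality exponent even for non-Fermi liquids.

Some limitations remain. Conformal invariance of the fixed point is a hypothesis: it is standard for impurities in metals, but it has not been proved for every boundary flow [17]. The bounds are necessary conditions for localization and do not decide the marginal case $\alpha=1$. They do not exclude finely tuned Hamiltonians in which the relevant amplitudes vanish. Finally, the relevant hop on a lattice may be a long one with a very small amplitude. Finding the temperature at which it takes effect, and the motion below that temperature, requires other methods.

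## APPENDIX A

Here we show that the hop of Sec. III C can be chosen so that $O+O^\dagger$ respects both $\mathcal P$ and time reversal $\mathcal T$.

Consider the hops of a given dimension that are invariant under the unitary symmetries of $B$. On this space define

$$\theta_1O=(\mathcal PO\mathcal P^{-1})^\dagger,\qquad\theta_2O=\mathcal TO\mathcal T^{-1}.$$

These are commuting antilinear involutions, and we need a nonzero vector fixed by both.

If $\mathcal T$ is not a symmetry, only $\theta_1$ matters. Both $O+\theta_1O$ and $i(O-\theta_1O)$ are fixed by it, and at least one is nonzero. If $\mathcal T$ is a symmetry, the same construction works provided that $O$ is even under the linear map $\mathcal R=\theta_1\theta_2$. It therefore suffices to show that the trial state of Sec. III B has $\mathcal R=+1$, since the variational argument can then be restricted to that sector.

Label the two localized states by $\sigma_z=\pm1$. Identify their internal states so that $\mathcal P=\sigma_x\hat P$, where $\hat P=(-1)^{N_o}$ and $N_{e,o}$ count the even and odd electrons. Time reversal commutes with $\sigma_x$, $\sigma_z$ and $N_{e,o}$. Let $H_B$ be the Hamiltonian with boundary condition $B$, put $N_A=(N_e-N_o)/4$, and define

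$$H_s=e^{i\pi s\sigma_zN_A}\,H_B\,e^{-i\pi s\sigma_zN_A},\qquad0\le s\le1 .\tag{A1}$$

The antiunitary operator $\Theta=\sigma_x\mathcal T$ reverses both $i$ and $\sigma_z$, so it is a symmetry for every $s$. It defines a linear involution $\mathcal R_sO=(\Theta O\Theta^{-1})^\dagger$ on the neutral hops of $H_s$.

At $s=1$, conjugate by $e^{-i\pi N_A}$ and use $e^{-2\pi iN_A}=(-i)^{N_e+N_o}\hat P$. The Hamiltonian becomes the physical one, $H_B\oplus\hat PH_B\hat P$, and $\Theta$ becomes $(-i)^{N_e+N_o}\mathcal{PT}$. On neutral operators this acts as $\mathcal{PT}$, so $\mathcal R_1=\mathcal R$.

The map $\mathcal R_s$ reverses operator order and exchanges incoming with outgoing waves. It therefore sends $J_\pm(\tau,x)$ to $J_\mp(-\tau,x)$. The logarithmic map to the interval turns this into the reflection

$$J_\pm(x)\to-J_\mp(L-x),\tag{A2}$$

where the sign comes from the Jacobian.

For $H_s$ the two ends of the interval are rotated by opposite angles. A gauge transformation $\exp[i\int\lambda\,(J_++J_-)\,dx]$ with $\lambda(L-x)=-\lambda(x)$ replaces these rotations by a vector potential of the form (16). This transformation commutes with (A2). In the new gauge all the $\mathcal R_s$ act on the $BB$ interval and transform the fields in the same way, so they can differ only by signs. Since $\Theta$ does not depend on $s$, they vary continuously with $s$. Hence $\mathcal R_s=\mathcal R_0$.

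At $s=0$ the state $|0\rangle$ corresponds to the bare hop $\sigma_-$. This has $\mathcal R_0=+1$, because $\Theta\sigma_-\Theta^{-1}=\sigma_+$. Since $a(x,t)=a(L-x,t)$, the Hamiltonian (15) commutes with $\mathcal R_0$ at all times. The final state therefore has $\mathcal R=+1$.

## APPENDIX B

Here we derive Eq. (20). Let $\Pi_-$ and $\Pi_+$ project on the ranges of $1-S^\dagger S$ and $1-SS^\dagger$. These are the incoming and outgoing inelastic channels, and the two projectors have the same finite rank.

If $\Pi_-\xi=0$, then $|S\xi|=|\xi|$. By Eq. (11), the boundary operator $(S\xi)^\dagger\psi_+-\xi^\dagger\psi_-$ has a vanishing two-point function, so it vanishes by unitarity. The field $\xi^\dagger\psi_-$ therefore continues analytically through the boundary as $(S\xi)^\dagger\psi_+$. Its correlation functions are meromorphic in the whole plane and decay at infinity. They are fixed by their poles, which are the Wick contractions.

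Every outgoing channel annihilated by $\Pi_+$ has the form $S\xi$ with $\Pi_-\xi=0$. It follows that the connected four-fermion function vanishes unless all four legs are inelastic. Thus

$$C(A',A)={\rm Tr}(A'SAS^\dagger)+C_c(\Pi_+A'\Pi_+,\Pi_-A\Pi_-),\tag{B1}$$

where $C_c(A',A)=C(A',A)-{\rm Tr}(A'SAS^\dagger)$ is the connected part. By Eq. (7) and $S^\dagger S\le1$,

$$|C_c(A',A)|\le2\|A'\|\,\|A\| .$$

Write $S=1-X$ and use $P^2=1$. Then

$${\rm Tr}(1-PSPS^\dagger)=2\,{\rm Re\,Tr}X-{\rm Tr}(PXPX^\dagger),$$

and so

$$\left|G(P)-2\,{\rm Re\,Tr}X\right|\le\left|{\rm Tr}(PXPX^\dagger)\right|+2\,\|\Pi_+P\Pi_+\|\,\|\Pi_-P\Pi_-\| .\tag{B2}$$

This holds for any number $M$ of channels kept about the inversion center. Moreover $S^\dagger S\le1$ implies $\|X\|^2\le2\,{\rm Re\,Tr}X$. Every term in Eq. (B2) therefore stays finite when the cutoff on $M$ is removed.

Now let $P=P_{\mathbf R}=e^{-i\mathbf k\cdot\mathbf R}P_0$. Its matrix element between two fixed channels is

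$$\langle\xi|P_{\mathbf R}|\eta\rangle=\oint d\mu(\mathbf k)\,e^{-i\mathbf k\cdot\mathbf R}\,\xi^\dagger(\mathbf k)\,(P_0\eta)(\mathbf k),$$

where $\mu$ is the density of states on the Fermi surface. This is a Fourier coefficient of a finite measure with no point masses. By Wiener's theorem, the mean of its squared modulus over a cube of lattice vectors tends to zero as the cube grows.

The last term of Eq. (B2) involves finitely many such matrix elements. So does the first, up to an error that is arbitrarily small uniformly in $\mathbf R$, because $X$ can be approximated in the norm $\|\cdot\|$ by a matrix of finite rank. The right side of Eq. (B2) therefore has zero mean over the lattice. It tends to zero along some sequence with $R\to\infty$, which is Eq. (20).
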